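\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\arctanh}{arctanh}
\DeclareMathOperator{\diam}{diam}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\newtheorem{theore}{Theorem}
\newtheorem{proposit}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Rem}{Remark}

\begin{document}

\title{Two-body Hamiltonian on two-point homogeneous spaces\\
and rotations of one particle about the other}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Shchepetilov's expression for the quantum
two-body Hamiltonian on a two-point homogeneous space through a
radial operator and generators of the isometry group. Rotations of
each particle about the other yield an explicit orthogonal frame,
from which both the invariant measure and the Hamiltonian are read
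off. One calculation covers the compact and the noncompact spaces.
\end{abstract}

\section{Introduction}\label{Introduction}

The aim of this paper is to derive the main result of \cite{Sh03}
(Theorems 4 and 5 there) by an elementary geometric argument, which
needs only textbook properties of symmetric spaces of rank one.

Let $Q$ be a connected nonflat two-point homogeneous Riemannian space
and $G$ the identity component of its isometry group. Two particles
of masses $m_1,m_2$ with a central interaction are described by the
Hamiltonian
\begin{equation}\label{Ham}
H=H_0+U,\qquad H_0=-\frac1{2m_1}\triangle_1-\frac1{2m_2}\triangle_2
\end{equation}
on $M=Q\times Q$. Here $\triangle_i$ is the Laplace-Beltrami operator
in the $i$-th variable and $U$ is a function of the distance $\rho$
between the particles. Up to a null set, $M$ is the product of an
interval and a homogeneous space $G/K$. The problem is to express $H$
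through the derivative along this interval and the left-invariant
vector fields on $G$.

A.V.~Shchepetilov solved this problem for constant curvature in
\cite{Sh00} and in general in \cite{Sh03}; see \cite{ShSph,ShBook}
for applications. The proof in \cite{Sh03} finds the Gram matrix of
the Killing fields along a geodesic from a system of differential
equations and inverts it. The result is substituted into a formula
for the Laplacian in a nonorthogonal frame, whose terms with structure
constants are shown to vanish by means of the commutation relations
between root spaces. The operator is then lifted to $G$ by the
symmetrization map, and the noncompact case is obtained by a formal
imaginary substitution. There are also general reduction formulae for
compact symmetry groups, due to S.~Tanimura and T.~Iwai \cite{TI} and
to L.~Feh\'er and B.G.~Pusztai (\cite{FP}, Proposition 4.1). To apply
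them, one still has to calculate and invert the same Gram (inertia)
matrix.

All these steps can be omitted. A rotation about the second particle
moves only the first one, and vice versa. So these two kinds of
rotations are orthogonal in $M$, whatever the masses are. Together
with the displacements of each particle along the common geodesic
they give an orthogonal frame $V_{ij}$. Its Jacobian $J$ is the
density of the measure, and one integration by parts shows that
$\triangle_i$ is a constant multiple of
$J^{-1}\sum_jV_{ij}\circ JV_{ij}$. It remains to open the brackets.

The ingredients of this argument have predecessors. For one particle
and a fixed center, the expression of the Laplacian through rotations
about the center is the classical polar form of the Casimir operator,
going back to Harish-Chandra (see \cite{Warner}, Chapter 9, and
\cite{Hel84}, Chapter II). The closest two-body result known to us is
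in \cite{ShNon}, section 2.1. There the previously calculated
classical Hamiltonian on $\mathbf S^2$ is rewritten, for
$m_2=\infty$, as a sum of two squares which correspond to our fields
$V_{10},V_{11}$. What we add is the use of such frames for both
particles at once, as the starting point of the derivation. The
parametrization of $M$ and the normalization of generators are those
of \cite{Sh03}, since they are part of the statement. None of the
formulae just mentioned is used in the proof.

Section \ref{spaces} fixes the notation and describes rotations about
the points of a geodesic. The frame is constructed in section
\ref{frame}. In section \ref{laplace} it gives the measure and the
operators $\triangle_i$. In section \ref{hamiltonian} we collect the
terms, state the theorem and point out two misprints in its original
formulation.

\section{Rotations on two-point homogeneous spaces}\label{spaces}

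Let $n=\dim Q$. Put $\varepsilon=1$, $\sn=\sin$, $\cs=\cos$ if $Q$ is
compact, and $\varepsilon=-1$, $\sn=\sinh$, $\cs=\cosh$ otherwise. In
both cases
$$
\sn'=\cs,\qquad \cs'=-\varepsilon\sn,\qquad
\sn(t+u)=\sn(t)\cs(u)+\cs(t)\sn(u).
$$
Let $R^{-2}$ be the maximal absolute value of the sectional curvature
of $Q$. We write $gv$ for the action of $g\in G$ on a tangent vector
$v$. For $X$ in the Lie algebra $\mathfrak g$ of $G$ and $x\in Q$ let
$X\cdot x=\frac d{dt}\exp(tX)x|_{t=0}$. Clearly,
\begin{equation}\label{equiv}
(\Ad_gX)\cdot gx=g(X\cdot x).
\end{equation}
Fix a point $x_0\in Q$. We use the following standard facts
(\cite{Hel78}, Chapters IV, V, VII; \cite{Wolf}, section 8.12;
\cite{Besse}, Chapter 3).
\begin{enumerate}
\item\label{F1} The space $Q$ is symmetric, the Haar measure $\mu_G$
is biinvariant, and the stationary subgroup of $x_0$ is compact. Its
Lie algebra $\mathfrak k$ has a complement $\mathfrak p$ in
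$\mathfrak g$, invariant under this subgroup, with
$[\mathfrak p,\mathfrak p]\subset\mathfrak k$. The map
$X\mapsto X\cdot x_0$ vanishes on $\mathfrak k$ and identifies
$\mathfrak p$ with $T_{x_0}Q$. For $X\in\mathfrak p$ the curve
$\exp(tX)x_0$ is a geodesic.
\item\label{F2} The group $G$ is transitive on the unit tangent
vectors of $Q$. A geodesic segment of length less than $\diam Q$ is
the only shortest path between its ends. The diameter is $\pi R/2$
for $\mathbf P^n(\mathbb R)$, $\pi R$ for the other compact spaces,
and $\infty$ for the noncompact ones.
\item\label{F3} If $\Lambda\in\mathfrak p$ has length $R$, then the
curvature operator $X\mapsto-[\Lambda,[\Lambda,X]]$ on
$\Lambda^\perp\subset\mathfrak p$ is symmetric and has no eigenvalues
other than $\varepsilon/4$ and $\varepsilon$. Their multiplicities
are denoted by $q_1$ and $q_2$; thus $q_1+q_2=n-1$.
\end{enumerate}

Fix such a vector $\Lambda$. Complete $e_0=\Lambda$ to an orthogonal
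basis $e_0,\dots,e_{n-1}$ of $\mathfrak p$, consisting of vectors of
length $R$, so that
$[\Lambda,[\Lambda,e_j]]=-\varepsilon\kappa_j^2e_j$ for $j\ge1$. Here
$\kappa_j=\frac12$ for $1\le j\le q_1$ and $\kappa_j=1$ for $j>q_1$.
For $j\geq1$ define
$f_j=-\varepsilon\kappa_j^{-1}[\Lambda,e_j]\in\mathfrak k$. Then
\begin{equation}\label{comm}
[\Lambda,e_j]=-\varepsilon\kappa_jf_j,\qquad
[\Lambda,f_j]=\kappa_je_j.
\end{equation}
No other commutators will be needed. In the notation of \cite{Sh03},
the pairs $e_j,f_j$ are $e_{\lambda,i},f_{\lambda,i}$ for
$\kappa_j=\frac12$ and $e_{2\lambda,i},f_{2\lambda,i}$ for
$\kappa_j=1$.

Let $h_t=\exp(t\Lambda)$. The geodesic $\gamma(t)=h_tx_0$ has speed
$R$, and
\begin{equation}\label{tangent}
\gamma'(t)=\Lambda\cdot\gamma(t)=h_te_0.
\end{equation}
The following lemma shows that the element
$$
z_j(t)=\sn(\kappa_jt)\,e_j+\cs(\kappa_jt)\,f_j,\qquad j\ge1,
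$$
generates a rotation about $\gamma(t)$, and tells how it moves the
other points of $\gamma$.

\begin{Lem}\label{rotation}
For all real $t,u$ one has
$z_j(t)\cdot\gamma(u)=\sn(\kappa_j(t-u))\,h_ue_j$.
\end{Lem}
\begin{proof}
By (\ref{comm}), $z_j'=[\Lambda,z_j]$. Hence
$z_j(t)=\Ad_{h_u}z_j(t-u)$, and (\ref{equiv}) gives
$z_j(t)\cdot\gamma(u)=h_u(z_j(t-u)\cdot x_0)$. Since
$f_j\cdot x_0=0$, the lemma follows.
\end{proof}

\section{An orthogonal moving frame for two particles}\label{frame}

Let $\alpha,\beta$ be real numbers with $\alpha+\beta=1$, and let
$I=(0,\diam Q/R)$. Consider the map
$$
\Phi:I\times G\to M,\qquad
\Phi(\theta,g)=\bigl(g\gamma(\alpha\theta),\,g\gamma(-\beta\theta)\bigr).
$$
By fact \ref{F2}, the distance between these two points is $R\theta$.
Denote by $L$, $X_j$, $Y_j$, $Z_j(t)$ the left-invariant vector
fields on $G$ generated by $\Lambda$, $e_j$, $f_j$, $z_j(t)$. Since
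$\sn(\kappa_j\theta)>0$ on $I$, we can define the following vector
fields on $I\times G$:
\begin{equation}\label{fields}
\begin{aligned}
V_{10}&=\partial_\theta+\beta L,&\qquad
V_{1j}&=-\frac{Z_j(-\beta\theta)}{\sn(\kappa_j\theta)},\\
V_{20}&=-\partial_\theta+\alpha L,&
V_{2j}&=\frac{Z_j(\alpha\theta)}{\sn(\kappa_j\theta)},
\qquad j=1,\dots,n-1.
\end{aligned}
\end{equation}

\begin{proposit}\label{orth}
At each point of $I\times G$ the differential $d\Phi$ takes
$V_{i0},\dots,V_{i,n-1}$ to an orthogonal basis of the tangent space
to the $i$-th factor of $M$. All vectors of this basis have length
$R$.
\end{proposit}
\begin{proof}
The vectors $v_{1j}=(gh_{\alpha\theta}e_j,0)$ and
$v_{2j}=(0,gh_{-\beta\theta}e_j)$, $0\le j\le n-1$, form such bases,
because $G$ acts by isometries. At the point $(\theta,g)$ the map
$d\Phi$ takes the left-invariant field generated by $X\in\mathfrak g$
to $\bigl(g(X\cdot\gamma(\alpha\theta)),
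g(X\cdot\gamma(-\beta\theta))\bigr)$. So (\ref{tangent}) and Lemma
\ref{rotation} give
\begin{gather*}
d\Phi(\partial_\theta)=\alpha v_{10}-\beta v_{20},\qquad
d\Phi(L)=v_{10}+v_{20},\\
d\Phi(Z_j(t))=\sn(\kappa_j(t-\alpha\theta))\,v_{1j}
+\sn(\kappa_j(t+\beta\theta))\,v_{2j}.
\end{gather*}
Taking $t=-\beta\theta$ and $t=\alpha\theta$ and using
$\alpha+\beta=1$, we get $d\Phi(V_{ij})=v_{ij}$ for all $i,j$.
\end{proof}

\section{The measure and the Laplace-Beltrami operators in the moving
frame}\label{laplace}

Let $K\subset G$ be the compact subgroup which fixes the vector
$\gamma'(0)$ or, equivalently, every point of $\gamma$. By fact
\ref{F2}, $G/K$ is the manifold of tangent vectors of length $R$, and
so has dimension $2n-1$. Let $M'\subset M$ be the open set where
$0<\rho<\diam Q$. Its complement has measure zero: for a fixed $x_2$
the excluded points $x_1$ are $x_2$ itself and, in the compact case,
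the image of a sphere in $T_{x_2}Q$ under the exponential map. Put
$$
J(\theta)=\prod_{j=1}^{n-1}\sn(\kappa_j\theta)
=\sn^{q_1}(\theta/2)\,\sn^{q_2}(\theta),\qquad
\tilde\mu=J\,d\theta\otimes\mu_G.
$$
Denote by $\mathcal L^2(I\times G,K,\tilde\mu)$ the subspace of
$\mathcal L^2(I\times G,\tilde\mu)$ formed by the functions invariant
under right $K$-shifts. For a function $\psi$ on $M'$ write
$\zeta\psi=\tilde\psi=\psi\circ\Phi$.

\begin{proposit}\label{measure}
The map $\Phi$ induces a diffeomorphism $I\times(G/K)\to M'$. For a
suitable normalization of $\mu_G$ it takes $\tilde\mu$ to the
Riemannian measure of $Q\times Q$. Hence the map
$\zeta:\mathcal L^2(M)\to\mathcal L^2(I\times G,K,\tilde\mu)$ is
unitary.
\end{proposit}
\begin{proof}
Let $(x_1,x_2)\in M'$ and $\theta=\rho(x_1,x_2)/R$. By fact \ref{F2},
exactly one geodesic of speed $R$ passes through $x_2$ at the time
$-\beta\theta$ and through $x_1$ at the time $\alpha\theta$, and it
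equals $g\gamma$ for exactly one coset $gK$. So the induced map is a
bijection between manifolds of dimension $2n$. By Proposition
\ref{orth} its differential is surjective, so it is a diffeomorphism.

Let $\mu$ be the image of $\mu_G$ on $G/K$. The Riemannian measure
and $d\theta\otimes\mu$ are both $G$-invariant, so their ratio
depends only on $\theta$. From (\ref{fields}) and the addition
formula for $\sn$ we have
$$
\partial_\theta\wedge L=V_{10}\wedge V_{20},\qquad
X_j\wedge Y_j=\sn(\kappa_j\theta)\,V_{1j}\wedge V_{2j}.
$$
Thus, by Proposition \ref{orth}, the projections of the $2n$ vectors
$\partial_\theta,L,X_j,Y_j$ taken at the point $(\theta,1)$ span a
parallelepiped of Riemannian volume $R^{2n}J(\theta)$. Its volume
with respect to $d\theta\otimes\mu$ does not depend on $\theta$.
Hence the ratio is $J$ times a constant, which we include in $\mu_G$.
\end{proof}

\begin{proposit}\label{lift}
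For $\psi\in C^\infty(M')$ and $i=1,2$ one has
$R^2\zeta(\triangle_i\psi)=P_i\tilde\psi$, where
\begin{equation}\label{squares}
P_i=\frac1J\sum_{j=0}^{n-1}V_{ij}\circ JV_{ij}
=\frac1J\,V_{i0}\circ JV_{i0}+\sum_{j=1}^{n-1}V_{ij}^2.
\end{equation}
\end{proposit}
\begin{proof}
The two expressions agree since $V_{ij}(J)=0$ for $j\ge1$.

We first check that $P_i$ commutes with right $K$-shifts, which act
on left-invariant fields by the maps $\Ad_k$, $k\in K$. Such a map is
orthogonal on $\mathfrak p$ and fixes $\Lambda$, so it commutes with
$\ad_\Lambda$. Therefore it transforms the vectors $e_j$ with a given
value of $\kappa_j$ by an orthogonal matrix, and the corresponding
$f_j$ and $V_{ij}$ by the same matrix. So the shift preserves both
$V_{i0}$ and $\sum_{j\ge1}V_{ij}^2$. It follows that
$P_i\tilde\psi=\tilde\chi$ for some $\chi\in C^\infty(M')$.

Each field $V_{ij}$ preserves the measure $d\theta\otimes\mu_G$,
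since its flow consists of translations in $\theta$ and right shifts
of the fibers $\{\theta\}\times G$. Let $\varphi\in C_c^\infty(M')$;
then $\tilde\varphi$ has compact support too. Let $\nabla_i$ be the
gradient in the $i$-th variable. Green's formula, Propositions
\ref{orth} and \ref{measure}, and integration by parts give
\begin{align*}
R^2\int_M\varphi\,\triangle_i\psi
&=-R^2\int_M\langle\nabla_i\varphi,\nabla_i\psi\rangle
=-\sum_{j=0}^{n-1}\int_{I\times G}(V_{ij}\tilde\varphi)
(V_{ij}\tilde\psi)\,J\,d\theta\,d\mu_G\\
&=\int_{I\times G}\tilde\varphi\,P_i\tilde\psi\,d\tilde\mu
=\int_M\varphi\chi.
\end{align*}
As $\varphi$ is arbitrary, $\chi=R^2\triangle_i\psi$.
\end{proof}

\section{Two-body Hamiltonian for compact and noncompact
spaces}\label{hamiltonian}

By Proposition \ref{lift}, $\zeta\circ H_0=\tilde H_0\circ\zeta$,
where
$$
\tilde H_0=-\frac1{2R^2}\left(\frac{P_1}{m_1}+\frac{P_2}{m_2}\right).
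$$
We now open the brackets. Let $m=m_1m_2/(m_1+m_2)$ and
$\{X,Y\}=X\circ Y+Y\circ X$. The field $L$ commutes with
$\partial_\theta$ and $J$, so the terms with $j=0$ give
\begin{equation}\label{along}
\sum_{i=1}^2\frac{V_{i0}\circ JV_{i0}}{m_i}
=\frac1m\,\partial_\theta\circ J\partial_\theta
-\frac{m_1\alpha-m_2\beta}{m_1m_2}\{\partial_\theta,JL\}
+\frac{m_1\alpha^2+m_2\beta^2}{m_1m_2}JL^2.
\end{equation}
For $j\ge1$ we have
\begin{gather}
\frac{V_{1j}^2}{m_1}+\frac{V_{2j}^2}{m_2}
=\frac{m_1Z_j(\alpha\theta)^2+m_2Z_j(-\beta\theta)^2}
{m_1m_2\,\sn^2(\kappa_j\theta)},\label{across}\\
Z_j(t)^2=\sn^2(\kappa_jt)X_j^2+\cs^2(\kappa_jt)Y_j^2
+\tfrac12\sn(2\kappa_jt)\{X_j,Y_j\}.\label{Zsquare}
\end{gather}
Finally, pass to the variable $r=\sn(\theta/2)/\cs(\theta/2)$ and put
$\omega=1+\varepsilon r^2$. Then $\theta=2\tau$, where
$\tau=\arctan r$ for $\varepsilon=1$ and $\tau=\arctanh r$ for
$\varepsilon=-1$, and
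\begin{equation}\label{change}
\partial_\theta=\frac\omega2\,\partial_r,\qquad
\sn^2(\theta/2)=\frac{r^2}\omega,\qquad
\sn(\theta)=\frac{2r}\omega,\qquad
J=\frac{2^{q_2}r^{q_1+q_2}}{\omega^{\frac{q_1}2+q_2}}.
\end{equation}
The variable $r$ runs over $I'=(0,1)$ if $Q$ is
$\mathbf P^n(\mathbb R)$ or noncompact, and over $I'=(0,\infty)$
otherwise. Including the factor $2^{q_2+1}$ in $\mu_G$, we get
\begin{equation}\label{nu}
\tilde\mu=\nu\otimes\mu_G,\qquad
\nu=\frac{r^{q_1+q_2}\,dr}{\omega^{1+\frac{q_1}2+q_2}}.
\end{equation}

The map $\zeta$ turns the potential into a function $U(r)$. The
identity $\zeta\circ H_0=\tilde H_0\circ\zeta$ extends by continuity
from smooth functions to distributions on $M'$, so it does not depend
on the choice of a dense domain for the operator (\ref{Ham}). Being
unitary, $\zeta$ takes any such domain to a dense one. (For a locally
square integrable $U$ one can take $C_c^\infty(M')$.) Substitution of
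(\ref{change}) into (\ref{along})--(\ref{Zsquare}) now completes the
proof of the following theorem.

\begin{theore}[Shchepetilov]\label{main}
Let $Q$ be a compact $(\varepsilon=1)$ or noncompact
$(\varepsilon=-1)$ nonflat two-point homogeneous space,
$\alpha+\beta=1$ and $\omega=1+\varepsilon r^2$. The unitary map
$\zeta:\mathcal L^2(Q\times Q)\to\mathcal L^2(I'\times G,K,\tilde\mu)$,
where $\tilde\mu$ is the measure (\ref{nu}), transforms the two-body
Hamiltonian (\ref{Ham}) into the densely defined differential
operator
\begin{align}
\tilde H={}&-\frac{\omega^{1+\frac{q_1}2+q_2}}{8mR^2r^{q_1+q_2}}\,
\partial_r\circ\left(\frac{r^{q_1+q_2}}{\omega^{\frac{q_1}2+q_2-1}}\,
\partial_r\right)
-\frac{m_1\alpha^2+m_2\beta^2}{2m_1m_2R^2}\,L^2\notag\\
&+\frac{(m_1\alpha-m_2\beta)\,\omega^{1+\frac{q_1}2+q_2}}
{4m_1m_2R^2r^{q_1+q_2}}
\left\{\partial_r,\frac{r^{q_1+q_2}}{\omega^{\frac{q_1}2+q_2}}\,L\right\}
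\notag\\
&-\frac12\sum_{j=1}^{q_1}\bigl(DX_j^2+FY_j^2+E\{X_j,Y_j\}\bigr)\notag\\
&-\frac12\sum_{j=q_1+1}^{q_1+q_2}\bigl(CX_j^2+AY_j^2+B\{X_j,Y_j\}\bigr)
+U(r),\label{result}
\end{align}
where
\begin{align*}
D&=\frac{\omega}{m_1m_2R^2r^2}
\bigl(m_1\sn^2(\alpha\tau)+m_2\sn^2(\beta\tau)\bigr),\\
F&=\frac{\omega}{m_1m_2R^2r^2}
\bigl(m_1\cs^2(\alpha\tau)+m_2\cs^2(\beta\tau)\bigr),\\
E&=\frac{\omega}{2m_1m_2R^2r^2}
\bigl(m_1\sn(2\alpha\tau)-m_2\sn(2\beta\tau)\bigr),\\
C&=\frac{\omega^2}{4m_1m_2R^2r^2}
\bigl(m_1\sn^2(2\alpha\tau)+m_2\sn^2(2\beta\tau)\bigr),\\
A&=\frac{\omega^2}{4m_1m_2R^2r^2}
\bigl(m_1\cs^2(2\alpha\tau)+m_2\cs^2(2\beta\tau)\bigr),\\
B&=\frac{\omega^2}{8m_1m_2R^2r^2}
\bigl(m_1\sn(4\alpha\tau)-m_2\sn(4\beta\tau)\bigr).
\end{align*}
Here $(\sn,\cs,\tau)=(\sin,\cos,\arctan r)$ in the compact case and
$(\sn,\cs,\tau)=(\sinh,\cosh,\arctanh r)$ in the noncompact one.
\end{theore}

For $\varepsilon=1$ this is Theorem 4 of \cite{Sh03}, with the
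coefficients $A_s,\dots,F_s$. For $\varepsilon=-1$ it is Theorem 5,
with the coefficients $A_h,\dots,F_h$. The restriction
$\alpha,\beta\in(0,1)$ made there is not needed.

\begin{Rem}
Formula (\ref{result}) corrects two misprints in the arXiv text of
\cite{Sh03}. There the reduced mass $m$ is printed as $m_1/m_2$.
Also, the term containing both $\partial_r$ and $L$ has the opposite
sign, because a minus is missing from the off-diagonal entries in the
inverse of the first block of the Gram matrix. The later formulation
for spheres (\cite{ShSph}, section 4) agrees with (\ref{result}) on
both points.

The sign can be tested directly. If $\psi$ depends only on the first
particle, then $H_0\psi$ does not involve $m_2$. This agrees with
(\ref{squares}), since $V_{2j}\tilde\psi=0$ for all $j$. The opposite
sign would replace $\partial_\theta-\alpha L$ in $P_2$ by
$\partial_\theta+\alpha L$, and would give
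$4\alpha^2L^2\tilde\psi+2\alpha(J'/J)L\tilde\psi$ instead of
$P_2\tilde\psi=0$.
\end{Rem}

\begin{Rem}
The proof uses only facts \ref{F1}--\ref{F3}, and not the
connectedness of $G$. So $G$ may also be the full isometry group.
With this choice the theorem holds as well for the circle of radius
$R$, where $q_1=q_2=0$.
\end{Rem}

\end{document}
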